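# On the independence of the higher octahedral axioms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stable category of a Frobenius category carries distinguished $m$-triangles for all $m$: triangles for $m=2$, octahedra for $m=3$, and so on. Their formal properties for $m\le n$ define a *triangulation of order $n$*. We show that each order imposes a new condition. Given $n\ge 2$ and a field $k$, we construct a Hom-finite $k$-linear category with a shift functor that admits a triangulation of order $n$, but no triangulation of order $n+1$ whatsoever. For $n\ge 3$, it is triangulated in the sense of Verdier. We also construct an autoequivalence of an algebraic triangulated category that preserves distinguished $m$-triangles for $m\le n$, but not for $m=n+1$.

**Contents.** 0 Introduction. 1 Triangles. 2 Lattice lemmata. 3 A twisted shift. 4 Independence. 5 Exact functors. 6 Work of Heller, Künzer and others.

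## 0 Introduction

### 0.1 The problem

In the stable category of a Frobenius category, a chain $X_1\to\dots\to X_m$ lifts to a chain of pure monomorphisms. This is the linearly ordered case of Künzer's density theorem [Kü05]. The subquotients $X_j/X_i$ of such a lift, together with their shifts, form a *distinguished $m$-triangle*.

Beilinson, Bernstein and Deligne pointed to these diagrams as a possible source of further axioms for triangulated categories [BBD82, 1.1.14]. Axioms were worked out by Künzer [Kü07a] and by Maltsiniotis [Ma05]. Following Balmer [Ba11, §5], we speak of a *triangulation of order $n$* if they are imposed for $m\le n$; see Definition 1.2. There are implications
$$\text{order }\infty\ \Rightarrow\ \cdots\ \Rightarrow\ \text{order }4\ \Rightarrow\ \text{order }3\ \Rightarrow\ \text{Verdier}\ \Rightarrow\ \text{order }2 .$$
Order $2$ amounts to (TR1)–(TR3). The last implication was recently shown to be strict [C+26]. We ask whether the sequence becomes stationary. As far as we know, no two orders $\ge3$ have been separated before.

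### 0.2 Problems that remain open

**0.2.1 Folding?** Künzer requires compatibility with an additional operation, called folding, which is not part of the axioms of Maltsiniotis and Balmer. Our nonexistence result applies to his notion too. We do not know whether the triangulations we construct are stable under folding.

**0.2.2 An intermediate axiom?** Between orders $n$ and $n+1$ lies the requirement that each chain of $n+1$ objects be the base of an $(n+1)$-triangle with distinguished faces. We do not decide whether our examples satisfy it.

### 0.3 Motivation

The starting point of [Kü05] is that lifts of chains of two and of three objects account for Verdier's axioms. One would like to know whether lifts of larger diagrams carry further information about the stable category. This is not evident. Direct sums allow large diagrams to be encoded in small ones. Moreover, all chains are free categories, so that long ones involve no more homotopy coherence than short ones.

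The orders also occur as hypotheses, for instance in Balmer's theorem on modules over separable monads [Ba11].

### 0.4 Result

Suppose given a field $k$ and an integer $n\ge2$.

**Theorem** (Theorem 4.3). *There exists a Hom-finite $k$-linear category with split idempotents, together with a $k$-linear shift functor, that admits a triangulation of order $n$, but none of order $n+1$.*

So the obstruction persists even if we allow all distinguished triangles to be chosen anew. It follows that the higher axioms cannot be replaced by finitely many first-order axioms (Corollary 4.5).

**Theorem** (Theorem 5.1). *There exists a Hom-finite algebraic triangulated category over $k$ with an autoequivalence that preserves distinguished $m$-triangles for $m\le n$, but not for $m=n+1$.*

Both constructions start from the stable module category of $k[x]/(x^a)$ and the automorphism $x\mapsto x+x^{s+1}$, where $a=2(n+1)(n+2)$ and $s=2n(n+2)$. In §2, we show that this automorphism acts trivially on coherent $m$-triangles for $m\le n$, compatibly with all operations, but nontrivially for $m=n+1$. In §3, we convert it into an automorphism $\alpha$ of a larger triangulated category. The shift functor in the first theorem is $\Sigma\alpha$. The obstruction in order $n+1$ is a lifting problem for a chain with an endomorphism (Lemma 3.2).

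### 0.5 Notation and conventions

(i) Composition is written in the usual order, so that $gf$ means first $f$, then $g$. The morphisms from $X$ to $Y$ in $\mathcal T$ form the set $\mathcal T(X,Y)$.

(ii) A functor is *dense* if it is surjective on isomorphism classes. A *shift* on an additive category is an autoequivalence.

(iii) A *chain* is a diagram on the ordered set $[1,m]=\{1,\dots,m\}$. Whenever $m$ is given, we write $b:=m+1$.

(iv) For stable $\infty$-categories, see [Lu17, Ch. 1]. Pretriangulated dg categories are viewed as $k$-linear stable $\infty$-categories. The homotopy category of $\mathcal C$ is $\mathrm h\mathcal C$. A diagram $X$ in $\mathcal C$ has an underlying diagram $|X|$ in $\mathrm h\mathcal C$.

## 1 Triangles

### 1.1 Triangulations of order $n$

Given $m\ge1$, the *strip* is the poset
$$I_m:=\{(i,j)\in\mathbb Z^2 : i\le j\le i+b\},$$
ordered componentwise. Its *boundary* consists of the vertices $(i,i)$ and $(i,i+b)$. The other vertices are *interior*. The *flip* is the automorphism $\mathsf f(i,j):=(j,i+b)$.

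A *periodic map* is a monotone map $\rho:\mathbb Z\to\mathbb Z$ with $\rho(i+m'+1)=\rho(i)+m+1$. It induces a map $\rho:I_{m'}\to I_m$ that commutes with the flip. Periodic maps are generated by faces, degeneracies and translations.

Let $\mathcal T$ be an additive category with a shift $\Sigma$.

**Definition 1.1.** A *strip diagram* is a functor $X:I_m\to\mathcal T$ that vanishes on the boundary. All its structure morphisms are denoted by $\xi$. Its *base* is the chain $X_\bullet=(X_{0,1}\to\dots\to X_{0,m})$.

An *$m$-triangle* is a strip diagram $X$ together with an isomorphism $\iota:X\mathsf f\to\Sigma X$. A morphism of $m$-triangles is a morphism of diagrams that commutes with $\iota$.

**Definition 1.2** ([Ma05], [Ba11, §5], [GŠ16, §13]). Let $2\le n\le\infty$. A *triangulation of order $n$* on $(\mathcal T,\Sigma)$ consists of classes of *distinguished* $m$-triangles, for all integers $m$ with $1\le m\le n$, closed under isomorphism and such that the following hold.

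- **(T1)** Every chain of $m$ objects is the base of a distinguished $m$-triangle.
- **(T2)** Every morphism between the bases of two distinguished $m$-triangles extends to a morphism of $m$-triangles.
- **(T3)** If $(X,\iota)$ is distinguished, so are $(X\mathsf f,-\iota\mathsf f)$ and $(X\rho,\iota\rho)$, for each periodic map $\rho:I_{m'}\to I_m$ with $m'\le n$.

A $2$-triangle amounts to a sequence $X_{0,1}\to X_{0,2}\to X_{1,2}\to\Sigma X_{0,1}$. The distinguished ones satisfy (TR1)–(TR3). If $n\ge3$, they also satisfy (TR4), by (T1) for $m=3$ and (T3).

Call a strip diagram $X$ *exact* if, for all $i\le j\le l\le i+b$, each of the last two morphisms in
$$X_{i,j}\to X_{i,l}\to X_{j,l}\to X_{j,i+b}\tag{1}$$
is a weak cokernel of its predecessor. Distinguished $m$-triangles are exact, since (1) is a distinguished triangle by (T3).

### 1.2 Nullhomotopic morphisms

> We record three properties of strip diagrams which, for $m=2$, are familiar properties of complexes.

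Given an interior vertex $u=(i,j)$, let $\nu u:=(j-1,i+b-1)$. The *rectangle* of $u$ is $\{w: u\le w\le\nu u\}$. Each vertex lies in finitely many rectangles.

Suppose given strip diagrams $X,Y$ and a morphism $h:X_{\nu u}\to Y_u$. Define $\langle h\rangle_w:X_w\to Y_w$ to be $\xi h\xi$ if $w$ lies in the rectangle of $u$, and to be zero otherwise.

Then $\langle h\rangle$ is a morphism of diagrams. Indeed, if $w\ge u$ lies outside the rectangle, then $Y_u\to Y_w$ factors over the vertex $(j,j)$ or $(i,i+b)$. If $w\le\nu u$ lies outside the rectangle, then $X_w\to X_{\nu u}$ factors over $(j-1,j-1)$ or $(i-1,i-1+b)$. These morphisms therefore vanish.

**Definition 1.3.** A morphism of strip diagrams is *nullhomotopic* if it is of the form $\sum_u\langle h_u\rangle$, where $u$ runs over the interior vertices.

The nullhomotopic morphisms form an ideal and are preserved by additive functors. Let $H:=\{(i,j)\in I_m: i\ge0\}$. This half strip contains the base and its flip.

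**Lemma 1.4.** *Suppose given strip diagrams $X$ and $Y$, with $X$ exact.*

(i) *Every morphism $X_\bullet\to Y_\bullet$ extends to a morphism $X|_H\to Y|_H$.*

(ii) *A morphism $f:X|_H\to Y|_H$ that vanishes on the base is the restriction of a nullhomotopic morphism.*

*Proof.* In both parts, we run through the interior vertices $u=(i,j)$ with $i\ge1$ in lexicographic order.

Ad (i). It suffices to show that morphisms $g:X_{i-1,j}\to Z$ and $g':X_{i,j-1}\to Z$ which agree on $X_{i-1,j-1}$ have a common extension to $X_{i,j}$. Since $g$ vanishes on $X_{i-1,i}$, it extends to some $t:X_{i,j}\to Z$. Then $g'-t\xi$ vanishes on $X_{i-1,j-1}$, and so extends to $X_{i,i-1+b}$. Let $t'$ be the restriction of this extension to $X_{i,j}$. It vanishes on $X_{i-1,j}$, since $X_{i-1,i-1+b}=0$. So $t+t'$ is a common extension.

Ad (ii). Suppose that $f$ vanishes at the vertices preceding $u$. Then $f_u$ vanishes on $X_{i,j-1}$, and so extends to $X_{j-1,j}$. This extension vanishes on $X_{i-1,j}$, and so extends to some $h_u:X_{\nu u}\to Y_u$. Subtracting $\langle h_u\rangle$ kills $f_u$ and does not affect the preceding vertices. Continuing in this way, we obtain $f=\sum_u\langle h_u\rangle$ on $H$. ∎

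Given $m$-triangles $(X,\iota)$ and $(Y,\iota)$ and a morphism of diagrams $f:X\to Y$, define $\Phi f:X\to Y$ by
$$\Sigma(\Phi f)=\iota\circ f\mathsf f\circ\iota^{-1}.$$
So $f$ is a morphism of $m$-triangles if and only if $\Phi f=f$.

Since $\nu\mathsf f=\mathsf f\nu$, the formula $\Sigma(\Phi h)=\iota h\iota^{-1}$ defines a bijection from $\mathcal T(X_{\nu\mathsf fu},Y_{\mathsf fu})$ to $\mathcal T(X_{\nu u},Y_u)$. We have $\Phi\langle h\rangle=\langle\Phi h\rangle$. In particular, $\Phi$ preserves nullhomotopic morphisms.

**Lemma 1.5.** *If $\Phi f-f$ is nullhomotopic, then there is a morphism of $m$-triangles that agrees with $f$ on the base.*

*Proof.* Write $\Phi f-f=\sum_u\langle h_u\rangle$. The rectangle of $u=(i,j)$ can meet the base only if $i\le0<j$. The flip acts freely on the interior vertices, and each orbit contains exactly one vertex with $i\le 0<j$. Put $h'_u:=0$ at these vertices, and solve
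$$\Phi h'_{\mathsf fu}-h'_u=h_u$$
recursively along each orbit, in both directions. Then $f-\sum_u\langle h'_u\rangle$ is fixed by $\Phi$ and agrees with $f$ on the base. ∎

### 1.3 Coherent triangles

Let $\mathcal C$ be a stable $\infty$-category. Let $\mathcal S_m(\mathcal C)$ be the full subcategory of $\operatorname{Fun}(I_m,\mathcal C)$ of diagrams that vanish on the boundary and in which the squares on $(i,j),(i,j'),(i',j),(i',j')$ are bicartesian, for $i\le i'\le j\le j'\le i+b$. We use the following standard facts; cf. [GŠ16, §§4, 13].

- **(C1)** Restriction to the base is an equivalence $\mathcal S_m(\mathcal C)\to\operatorname{Fun}([1,m],\mathcal C)$.
- **(C2)** The functor $\mathrm h\operatorname{Fun}([1,m],\mathcal C)\to\operatorname{Fun}([1,m],\mathrm h\mathcal C)$ is full and dense, and it reflects isomorphisms.
- **(C3)** The squares on $(i,j),(i,i+b),(j,j),(j,i+b)$ define an isomorphism $\iota_X:X\mathsf f\to\Sigma X$ in $\mathrm h\mathcal S_m(\mathcal C)$, natural in $X$ and compatible with exact functors. We have $\iota_{X\rho}=\iota_X\rho$ and $\iota_{X\mathsf f}=-\iota_X\mathsf f$.

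Thus the $m$-triangles isomorphic to some $(|X|,\iota_X)$ form a triangulation of order $\infty$ on $\mathrm h\mathcal C$. We call it the *standard* triangulation.

Let $\mathcal V$ be the dg category of $\mathbb Z/2$-graded complexes of $k$-vector spaces with finite-dimensional cohomology. Then $\mathcal G:=\mathrm h\mathcal V$ is the category of finite-dimensional $\mathbb Z/2$-graded vector spaces.

**Lemma 1.6.** *If $X\in\mathcal S_m(\mathcal V)$, then the identity of $|X|$ is nullhomotopic.*

*Proof.* A chain in $\mathcal G$ is a direct sum of chains that are constant on an interval and zero elsewhere. By (C1) and (C2), we may therefore assume that $X=Z\rho$, with $Z\in\mathcal S_1(\mathcal V)$ and $\rho$ surjective. Then $|X|$ is a direct sum of diagrams that are constant on a set $\rho^{-1}(r)\times\rho^{-1}(r+1)$ and zero elsewhere. Each of these sets is a rectangle, and the identity of the corresponding summand is $\langle1\rangle$. ∎

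## 2 Lattice lemmata

From now on, we fix the field $k$ and the integer $n\ge2$. Put
$$c:=2(n+1),\qquad q:=2(n+2),\qquad a:=(n+1)q=(n+2)c,\qquad s:=a-q .$$
Note that $a-c=s+2$. Let
$$\mathcal O:=k[[x]],\qquad F:=k((x)),\qquad R:=\mathcal O/(x^a).$$
Let $\sigma$ be the continuous $k$-automorphism $x\mapsto x+x^{s+1}$ of these rings. Then
$$\sigma(\lambda)-\lambda\in x^s\lambda\mathcal O\qquad\text{for }\lambda\in F.\tag{2}$$

Let $\mathcal C$ be the stable $\infty$-category obtained from the Frobenius category of finitely generated $R$-modules by inverting the stable isomorphisms. So $\mathcal T:=\mathrm h\mathcal C$ is the stable module category. Write $\mathcal S_m:=\mathcal S_m(\mathcal C)$.

Restriction of scalars along $\sigma$ gives an exact $k$-linear autoequivalence $G$ of $\mathcal C$. A linear map $M\to GM$ is the same as a $\sigma$-semilinear endomorphism of $M$.

Localisation commutes with passage to diagrams on $[1,m]$; see [Ci19, §7.6]. The projective model structure on chains thus yields the following description.

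- **(C4)** The category $\mathrm h\operatorname{Fun}([1,m],\mathcal C)$ is equivalent to the category of chains of monomorphisms of finitely generated $R$-modules, modulo the morphisms that factor over a chain of monomorphisms between free modules.

### 2.1 Lattice chains

A *lattice chain* $L$ of order $m$ consists of a finite-dimensional $F$-vector space $W$ and full $\mathcal O$-lattices $L_i\subseteq W$, for $i\in\mathbb Z$, such that
$$L_i\subseteq L_{i+1}\qquad\text{and}\qquad L_{i+b}=x^{-a}L_i .$$
A morphism $L'\to L$ is an $F$-linear map that sends each $L'_i$ into $L_i$.

The $R$-modules $X(L)_{i,j}:=L_j/L_i$ form an object $X(L)$ of $\mathcal S_m$. Indeed, they are zero or free on the boundary, and the squares have short exact diagonal sequences. Restriction of scalars and reindexing apply to lattice chains, with $X(GL)=GX(L)$ and $X(L\rho)=X(L)\rho$.

Call $L$ *free* if all $L_{i+1}/L_i$ are free over $R$. In this case $X(L)\cong0$.

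**Lemma 2.1.** *The functor $L\mapsto X(L)$ from lattice chains to $\mathrm h\mathcal S_m$ is full and dense.*

*Proof.* We use (C1) and (C4). Given a chain of submodules $M_1\subseteq\dots\subseteq M_m$, embed $M_m$ into some $x^{-a}\mathcal O^r/\mathcal O^r$. Let $L_0:=\mathcal O^r$, and let $L_i$ be the preimage of $M_i$. This proves density.

A morphism $X(L')\to X(L)$ is represented by a map $L'_m/L'_0\to L_m/L_0$ that respects the filtrations. It extends to a map $L'_b/L'_0\to L_b/L_0$, the target being injective over $R$. This map lifts to an $\mathcal O$-linear map $L'_b\to L_b$, which yields a morphism of lattice chains. ∎

Suppose now that $m\le n$. Define integers $p_i$ by $p_i:=iq$ for $0\le i\le m$ and by $p_{i+b}:=p_i+a$. Since $bq\le a$, we have
$$p_{i+1}-p_i\ge q\qquad\text{for all }i.\tag{3}$$
This inequality is where the bound on $m$ enters.

The lattice $x^{p_i}L_i$ depends only on $i$ modulo $b$. Define the *envelope* of $L$ to be the lattice
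$$\overline L:=\sum_i x^{p_i}L_i\subseteq W .$$
A morphism $L'\to L$ maps $\overline{L'}$ into $\overline L$. Moreover, $\overline{GL}$ and $\overline L$ are the same subset of $W$.

**Lemma 2.2.** *Suppose given lattice chains $L'$ and $L$ of order $m\le n$.*

(i) *There is a free lattice chain $Q$ in $W$ with $x^{s-p_i}\overline L\subseteq Q_i\subseteq L_i$ for all $i$.*

(ii) *An $F$-linear map $f$ with $f(\overline{L'})\subseteq x^s\overline L$ is a morphism $L'\to L$, and $X(f)=0$.*

*In particular, $x^s$ annihilates $\mathrm h\mathcal S_m$.*

*Proof.* By Nakayama's lemma, $\overline L$ has a basis $(e_r)$ with $e_r\in x^{p_{i_r}}L_{i_r}$ for suitable indices $i_r$. Let $[i]_r$ be the largest integer $\le i$ congruent to $i_r$ modulo $b$, and put
$$Q_i:=\bigoplus_r x^{-p_{[i]_r}}\mathcal Oe_r .$$
Each summand jumps once in a period, by the factor $x^{-a}$. So $Q$ is free. The $r$th summand of $Q_i$ lies in $L_{[i]_r}\subseteq L_i$. Since $i\le[i]_r+b-1$, inequality (3) gives $p_i-p_{[i]_r}\le a-q=s$. This proves (i).

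In (ii), we have $f(L'_i)\subseteq x^{-p_i}f(\overline{L'})\subseteq Q_i$. So $f$ factors over $Q$. ∎

### 2.2 An isomorphism up to order $n$

A $\sigma$-semilinear map $\phi:W\to W$ is called *close to $1$* on a lattice $\Lambda$ if $(\phi-1)\Lambda\subseteq x^s\Lambda$. Then $\phi$ is bijective on $\Lambda$. By (2), it is close to $1$ on each $x^j\Lambda$ as well.

A basis $e=(e_r)$ of $W$ defines the map $\phi_e:\sum\lambda_re_r\mapsto\sum\sigma(\lambda_r)e_r$. By (2), it is close to $1$ on each lattice of the form $\bigoplus_r x^{j_r}\mathcal Oe_r$. So the elementary divisor theorem gives the following.

> $(\ast)$ Given two lattices in $W$, some $\phi_e$ is close to $1$ on both.

**Proposition 2.3.** *For $1\le m\le n$, there are isomorphisms $\eta_X:X\to GX$, natural in $X\in\mathrm h\mathcal S_m$, such that*
$$\eta_{X\rho}=\eta_X\rho,\qquad \eta_{\Sigma X}=\Sigma\eta_X,\qquad \eta_{X\mathsf f}=\eta_X\mathsf f .$$
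*Here $\rho$ is any periodic map between orders $\le n$, and $G\Sigma$ is canonically identified with $\Sigma G$.*

*Proof. Construction.* Given $L$, choose $\phi$ close to $1$ on $\overline L$. By Lemma 2.2(i),
$$(\phi-1)L_i\subseteq(\phi-1)x^{-p_i}\overline L\subseteq x^{s-p_i}\overline L\subseteq L_i .$$
So $\phi(L_i)\subseteq L_i$. Equality holds, since $\phi$ is bijective on $x^{-p_i}\overline L$, in which $L_i$ has finite colength. Thus $\phi$ is an isomorphism $L\to GL$. Put $\eta_{X(L)}:=X(\phi)$.

Suppose given $f:L'\to L$, and let $\phi'$ be close to $1$ on $\overline{L'}$. Then
$$\phi f-f\phi'=(\phi-1)f-f(\phi'-1)$$
is an $F$-linear map $W'\to GW$ that sends $\overline{L'}$ into $x^s\overline{GL}$. By Lemma 2.2(ii), it vanishes in $\mathrm h\mathcal S_m$. Taking $f=1$, we see that $\eta_{X(L)}$ does not depend on $\phi$. By Lemma 2.1, we obtain a natural isomorphism on all of $\mathrm h\mathcal S_m$.

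*Periodic maps.* By $(\ast)$, we may choose $\phi$ close to $1$ on both $\overline L$ and $\overline{L\rho}$. Then $\phi$ represents both $\eta_{X(L)}$ and $\eta_{X(L)\rho}$.

*Shift.* Given $L$, let $Q_i:=\bigoplus_{r=0}^mL_{i(r)}\subseteq W^b$, where $i(r)$ is the largest integer $\le i$ congruent to $r$ modulo $b$. Then $Q$ is free. Summation gives a sequence of lattice chains
$$0\to L'\to Q\to L\to0$$
that is exact at each index. So $X(L)\cong\Sigma X(L')$. In particular, each object of $\mathrm h\mathcal S_m$ is isomorphic to such an $X(L')$.

Let $W'\subseteq W^b$ be the space of $L'$. Choose a basis of $\overline Q\cap W'$ such that suitable multiples of its elements form a basis of $\overline{L'}$. Since $\overline Q\cap W'$ is a direct summand of $\overline Q$, this basis extends to a basis $e$ of $\overline Q$. Then $\phi_e$ preserves $W'$ and is close to $1$ on $\overline{L'}$ and on $\overline Q$. The induced map on $W$ is close to $1$ on the image of $\overline Q$, which is $\overline L$.

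We thus obtain a morphism from our short exact sequence to its image under $G$, whose outer components represent $\eta$. Naturality of the connecting isomorphism gives $\eta_{\Sigma X(L')}=\Sigma\eta_{X(L')}$.

*Flip.* Consider the isomorphisms $X\mathsf f\cong\Sigma X$ and $GX\mathsf f\cong\Sigma GX$ of (C3). They transform $\eta_X\mathsf f$ into $\Sigma\eta_X$, by naturality of $\iota$. They transform $\eta_{X\mathsf f}$ into $\eta_{\Sigma X}$, by naturality of $\eta$ and compatibility of $\iota$ with $G$. So the third equation follows from the second. ∎

For $m=1$, we obtain a natural isomorphism $\eta:1\to G$ on $\mathcal T\simeq\mathrm h\mathcal S_1$ that commutes with $\Sigma$. Each vertex $u$ of $I_m$ is the image of $(0,1)\in I_1$ under a periodic map. Hence
$$(\eta_X)_u=\eta_{X_u}.\tag{4}$$

### 2.3 A test triangle of order $n+1$

Since $a=(n+2)c$, the lattices $x^{-ic}\mathcal O\subseteq F$ form a lattice chain of order $n+1$. Let $E\in\mathcal S_{n+1}$ be the associated object. So $E_{i,j}\cong R/(x^{(j-i)c})$.

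**Lemma 2.4.**

(i) *The endomorphism ring of $E_\bullet$ in $\mathrm h\operatorname{Fun}([1,n+1],\mathcal C)$ is $k[x]/(x^{s+2})$.*

(ii) *The components of a nullhomotopic endomorphism of $|E|$ lie in the radical of $\mathcal T$.*

*Proof.* Ad (i). As a chain of submodules of a uniserial module of length $a-c=s+2$, the chain $E_\bullet$ has endomorphism ring $k[x]/(x^{s+2})$. By (C4), it remains to show that each endomorphism factoring over a chain
$$0\to\dots\to0\to R=\dots=R$$
is zero. Let $R$ first occur in position $r$. A morphism from $E_\bullet$ to this chain kills $E_{0,r-1}$. So its image has length at most $a-rc$, and lies in $x^{rc}R$. A morphism in the other direction sends $R$ into $E_{0,r}$, and so kills $x^{rc}R$.

Ad (ii). The entries at interior vertices are indecomposable, and adjacent ones are not isomorphic. So all structure morphisms between different vertices are radical. Finally, $u\ne\nu u$ for each interior vertex $u$. ∎

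## 3 A twisted shift

### 3.1 An extension of $\mathcal T$

> We encode $\eta$ in a square-zero extension of $\mathcal T$.

Let $\widehat{\mathcal C}$ be the $k$-linear stable $\infty$-category of pairs $(X,\psi:X\to GX)$. It is the pullback of $\operatorname{Fun}(\Delta^1,\mathcal C)\to\mathcal C\times\mathcal C$ along $(1,G)$. The mapping spectrum from $(X,\psi)$ to $(Y,\psi')$ is the fibre of
$$\operatorname{map}(X,Y)\to\operatorname{map}(X,GY),\qquad f\mapsto\psi'f-(Gf)\psi.\tag{5}$$
If $\psi$ and $\psi'$ represent $\eta_X$ and $\eta_Y$, then (5) vanishes on homotopy groups, because $\eta$ is natural and commutes with $\Sigma$.

For each $X\in\mathcal T$, fix a representative of $\eta_X$. Let $\widehat{\mathcal T}\subseteq\mathrm h\widehat{\mathcal C}$ be the full subcategory on the resulting pairs. We identify its objects with those of $\mathcal T$. Put
$$B(X,Y):=\mathcal T(X,\Sigma^{-1}Y).$$
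Identifying $GY$ with $Y$ via $\eta$, we obtain short exact sequences
$$0\to B(X,Y)\to\widehat{\mathcal T}(X,Y)\to\mathcal T(X,Y)\to0,\tag{6}$$
natural in $X,Y\in\widehat{\mathcal T}$. A *lift* of a morphism or a diagram in $\mathcal T$ will mean a lift to $\widehat{\mathcal T}$.

Suppose given $X\in\mathcal S_m$ with $m\le n$, and a representative $\psi$ of $\eta_X$. Then $(X,\psi)$ is a diagram $I_m\to\widehat{\mathcal C}$. By (4), each of its entries is isomorphic, over the identity of $X_u$, to the pair fixed above. Transport along such isomorphisms gives a lift $\hat X$ of $|X|$. We call the lifts obtained in this way *admissible*.

**Lemma 3.1.** *Let $\hat X$ and $\hat Y$ be admissible lifts of $X,Y\in\mathcal S_m$, where $m\le n$.*

(i) *The lifts $\hat X\mathsf f$ and $\hat X\rho$ are admissible, for $\rho$ a periodic map between orders $\le n$.*

(ii) *For each $f:X\to Y$ in $\mathrm h\mathcal S_m$, there is a morphism $\hat f:\hat X\to\hat Y$ lifting $|f|$.*

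*Proof.* Assertion (i) follows from Proposition 2.3. As to (ii), naturality of $\eta$ gives a homotopy between $\psi'f$ and $(Gf)\psi$ in $\operatorname{Fun}(I_m,\mathcal C)$. Together with $f$, it is a morphism in $\operatorname{Fun}(I_m,\widehat{\mathcal C})$. ∎

**Lemma 3.2.** *No lift of the chain $|E_\bullet|$ has an endomorphism that lifts multiplication by $x$.*

*Proof.* Assume the contrary. Applying (C2) to $\widehat{\mathcal C}$, we obtain a chain $E'$ in $\mathcal C$, a morphism $\psi:E'\to GE'$ and an endomorphism $y$ of $E'$ with
$$(Gy)\psi=\psi y\qquad\text{in }\mathrm h\operatorname{Fun}([1,n+1],\mathcal C).$$
Here $\psi$ is pointwise invertible, hence invertible. Moreover, $(|E'|,|y|)$ is isomorphic to $(|E_\bullet|,x)$. Applying (C2) to $\mathcal C$, we may assume that $E'=E_\bullet$ and $|y|=x$.

By Lemma 2.4(i), $y$ lies in $k[x]/(x^{s+2})$. Since $2c\le a$, the stable endomorphism ring of $E_{0,1}$ is $k[x]/(x^c)$. So $y\equiv x$ modulo $x^2$, and (2) gives
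$$\sigma(y)-y=x^{s+1}\ne0 .$$

On the other hand, $\sigma:F\to F$ induces an isomorphism $\psi_0:E_\bullet\to GE_\bullet$, for which $\psi_0^{-1}(Gy)\psi_0=\sigma^{-1}(y)$. The isomorphisms $\psi$ and $\psi_0$ differ by a unit of a commutative endomorphism ring. Hence $\sigma^{-1}(y)=\psi^{-1}(Gy)\psi=y$, a contradiction. ∎

### 3.2 A derivation

The category $\mathcal C$ is modelled by the $\mathbb Z/2$-graded dg category of matrix factorisations of $x^a$; cf. [Ei80]. Let $U$ be the direct sum of the finitely many indecomposable objects of $\mathcal T$. The Hom-complex out of $U$ gives an exact $k$-linear functor $\mathcal C\to\mathcal V$. It induces the faithful functor
$$V:\mathcal T\to\mathcal G,\qquad VX=\big(\mathcal T(U,X),\ \mathcal T(\Sigma^{-1}U,X)\big).$$
Put
$$P(X,Y):=\mathcal G(VX,V\Sigma^{-1}Y).$$
This is a $\mathcal T$-bimodule. Given $v\in P(X,Y)$, we abbreviate $gvf:=(V\Sigma^{-1}g)\circ v\circ Vf$. Via $V$, we regard $B$ as a subbimodule of $P$.

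Define $\hat V:\widehat{\mathcal T}\to\mathcal G$ by $\hat VX:=\big(\widehat{\mathcal T}(U,X),\widehat{\mathcal T}(\Sigma^{-1}U,X)\big)$. By (6), there are natural short exact sequences
$$0\to V\Sigma^{-1}X\to\hat VX\to VX\to0 .$$
Choose a linear splitting for each $X$. If $\hat f$ lifts $f:X\to Y$, then
$$\hat V\hat f=\begin{pmatrix}Vf&0\\ \gamma(\hat f)&V\Sigma^{-1}f\end{pmatrix}$$
for some $\gamma(\hat f)\in P(X,Y)$. The map $\gamma$ is $k$-linear and satisfies
$$\gamma(\hat g\hat f)=g\,\gamma(\hat f)+\gamma(\hat g)f,\qquad \gamma(\beta)=\beta\ \text{ for }\beta\in B(X,Y).\tag{7}$$

**Lemma 3.3.** *Suppose given $X\in\mathcal S_m$ and a lift $\hat X$ of $|X|$. There exist elements $v_u\in P(X_u,X_u)$ such that*
$$\gamma(\hat\xi)=v_w\xi-\xi v_u\tag{8}$$
*for each structure morphism $\hat\xi:\hat X_u\to\hat X_w$.*

We call such a family $v$ a *trivialisation* of $\hat X$.

*Proof.* By Lemma 1.6, the identity of $V|X|$ is a sum $\sum_u\langle h_u\rangle$. Lift each $h_u$ to a linear map $\tilde h_u:VX_{\nu u}\to\hat VX_u$. Then $\sum_u\langle\tilde h_u\rangle$ is a section of the morphism of diagrams $\hat V\hat X\to V|X|$. Its components have the form $\binom1{v_u}$, and its naturality is (8). ∎

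### 3.3 The category $\mathcal T'$ and the automorphism $\alpha$

> We enlarge $\mathcal T$ so that the elements of $P/B$ become morphisms.

Form the homotopy pullback of dg categories
$$\mathcal C':=\mathcal C\times_{\mathcal V}\mathcal C,\qquad \mathcal T':=\mathrm h\mathcal C' .$$
So $\mathcal T'$ is an algebraic triangulated category. Let $\pi,\pi_2:\mathcal C'\to\mathcal C$ be the two projections, and let $d:\mathcal C\to\mathcal C'$ be the diagonal. We have a natural Mayer–Vietoris sequence
$$B(\pi X,\pi Y)\oplus B(\pi_2X,\pi_2Y)\to P(\pi X,\pi Y)\xrightarrow{\ \partial\ }\mathcal T'(X,Y)\to\mathcal T(\pi X,\pi Y)\oplus\mathcal T(\pi_2X,\pi_2Y)\to\mathcal G(V\pi X,V\pi Y).$$

In particular, $\mathcal T'$ is Hom-finite. Its idempotents split, because idempotent completeness of stable $\infty$-categories is preserved by limits and can be tested on homotopy categories [Lu17, 1.2.4.6].

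The sequence has the following consequences.

- **(M1)** We have $g\,\partial(v)f=\partial\big((\pi g)v(\pi f)\big)$, $\ \pi\partial=0$ and $\partial B=0$. In particular, $\partial(v)\partial(v')=0$.
- **(M2)** Each morphism $dX\to dY$ is of the form $df+\partial v$. Here $f\in\mathcal T(X,Y)$ is unique, and $v\in P(X,Y)$ is unique modulo $B(X,Y)$.

For (M2), note that on diagonal objects both copies of $B$ have the same image in $P$. Moreover, the last map is $(f,f')\mapsto Vf-Vf'$, and $V$ is faithful.

**Definition 3.4.** Given a morphism $f$ in $\mathcal T'$, choose a lift $\widehat{\pi f}$ of $\pi f$ and put
$$\alpha(f):=f+\partial\gamma(\widehat{\pi f}).$$

By (7) and (M1), this does not depend on the lift, and it defines a $k$-linear functor $\alpha:\mathcal T'\to\mathcal T'$ that is the identity on objects. Its inverse is obtained by changing the sign. We have $\pi\alpha=\pi$ and $\alpha\partial=\partial$. The *twisted shift* on $\mathcal T'$ is $\Sigma\alpha$.

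**Lemma 3.5.** *Suppose given a strip diagram $X$ in $\mathcal T$ and elements $e_l\in P(X_{0,l},X_{0,l})$ for $l\in[1,m]$. Suppose that $(\partial e_l)_l$ is the restriction to the base of a nullhomotopic endomorphism of $dX$. Then $(e_l)_l$ is congruent modulo $B$ to a morphism of chains $VX_\bullet\to V\Sigma^{-1}X_\bullet$.*

*Proof.* By (M2), the endomorphism has the form $\sum_u\langle dh_u+\partial h'_u\rangle$. By (M1) and the uniqueness in (M2), the morphism of diagrams $\sum_u\langle h'_u\rangle:VX\to V\Sigma^{-1}X$ is congruent to $(e_l)_l$ on the base. ∎

## 4 Independence

**Proposition 4.1.** *The pair $(\mathcal T',\Sigma\alpha)$ admits a triangulation of order $n$.*

*Proof.* Suppose given $m\le n$ and $X\in\mathcal S_m(\mathcal C')$. Choose an admissible lift $\hat X$ of $\pi X$ and a trivialisation $v$ of $\hat X$. By (8) and (M1), each structure morphism $\xi:X_u\to X_w$ satisfies
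$$\alpha(\xi)(1+\partial v_u)=(1+\partial v_w)\xi .$$
So $1+\partial v$ is an isomorphism $|X|\to\alpha|X|$, and
$$\big(|X|,\ \Sigma(1+\partial v)\circ\iota_X\big)\tag{9}$$
is an $m$-triangle for the shift $\Sigma\alpha$. Call an $m$-triangle distinguished if it is isomorphic to (9) for some choice of $X$, $\hat X$ and $v$.

Axiom (T1) follows from (C1) and (C2). Axiom (T3) follows from (C3) and Lemma 3.1(i), since $v\mathsf f$ and $v\rho$ are trivialisations of $\hat X\mathsf f$ and $\hat X\rho$.

Ad (T2). Suppose given two triangles of the form (9), coming from $(X,\hat X,v)$ and $(Y,\hat Y,v')$, and a morphism between their bases. By (C1) and (C2), it extends to a morphism $f:X\to Y$ in $\mathrm h\mathcal S_m(\mathcal C')$, which commutes with $\iota_X$ and $\iota_Y$. Write $g:=|\pi f|$. By Lemma 3.1(ii), $g$ lifts to a morphism $\hat g:\hat X\to\hat Y$. Put
$$e_u:=\gamma(\hat g_u)+g_uv_u-v'_ug_u .$$
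Apply $\gamma$ to the equation $\hat g_w\hat\xi=\hat\xi\hat g_u$. By (7) and (8), we get
$$\gamma(\hat g_w)\xi+g_w(v_w\xi-\xi v_u)=(v'_w\xi-\xi v'_u)g_u+\xi\gamma(\hat g_u),$$
that is, $e_w\xi=\xi e_u$. So $e$ is a morphism of diagrams $V|\pi X|\to V\Sigma^{-1}|\pi Y|$. It is nullhomotopic by Lemma 1.6. By (M1), the morphism $\partial e:|X|\to|Y|$ is nullhomotopic, too.

By definition of $e$, we have
$$(1+\partial v')\,|f|\,(1+\partial v)^{-1}=\alpha(|f|-\partial e).$$
Therefore the operator $\Phi$, formed with respect to $\Sigma\alpha$ and the two triangles (9), satisfies $\Phi|f|=|f|-\partial e$. Now Lemma 1.5 yields the required morphism of $m$-triangles. ∎

**Proposition 4.2.** *The pair $(\mathcal T',\Sigma\alpha)$ admits no triangulation of order $n+1$.*

*Proof.* Assume that it admits one. Let $X:=d|E|$. It is a standard $(n+1)$-triangle for $\Sigma$, with isomorphism $\iota:X\mathsf f\to\Sigma X$ and endomorphism $t:=d(x)$.

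By (T1) and (T2), there are an exact $(n+1)$-triangle $(Y,\iota')$ for $\Sigma\alpha$ with $Y_\bullet=X_\bullet$, and an endomorphism $t'$ of $(Y,\iota')$ that equals $t$ on the base. This is all we shall use.

*Step 1. Comparison of $X$ and $Y$.* By Lemma 1.4(i), the identity of the base extends to morphisms $f:X|_H\to Y|_H$ and $f':Y|_H\to X|_H$. By Lemma 1.4(ii), both $f'f-1$ and $f'(t'f-ft)$ are restrictions of nullhomotopic endomorphisms of $X$.

The flip of the base lies in $H$. So we may define morphisms of chains $\theta:X_\bullet\to\alpha X_\bullet$ and $\theta':\alpha X_\bullet\to X_\bullet$ by
$$\Sigma\theta=\iota'\circ f\mathsf f\circ\iota^{-1},\qquad \Sigma\theta'=\iota\circ f'\mathsf f\circ\iota'^{-1}.$$
Apply the operator $\Phi$ of $(X,\iota)$ to the two nullhomotopic endomorphisms. Since $t$ commutes with $\iota$ and $t'$ commutes with $\iota'$, we find that
$$\theta'\theta-1\qquad\text{and}\qquad\theta'\big(\alpha(t)\theta-\theta t\big)\tag{10}$$
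are restrictions to the base of nullhomotopic endomorphisms of $X$.

*Step 2. A lift of the chain.* Let $\theta_0:=\pi\theta$ and $\theta'_0:=\pi\theta'$. These are endomorphisms of $|E_\bullet|$, whose entries have local endomorphism rings. By (10) and Lemma 2.4(ii), both are invertible. By (M2), we can write
$$\theta=(1+\partial v)\,d\theta_0$$
with $v_l\in P(E_{0,l},E_{0,l})$. Then $1+\partial v:X_\bullet\to\alpha X_\bullet$ is a morphism of chains.

Let $\xi_l:E_{0,l}\to E_{0,l+1}$ be the structure morphisms, and choose lifts $\hat\xi_l$. By (M2), the last assertion says that
$$\gamma(\hat\xi_l)=v_{l+1}\xi_l-\xi_lv_l\tag{11}$$
holds modulo $B$. Changing $\hat\xi_l$ by an element of $B$, we achieve equality, by (7).

*Step 3. A lift of the endomorphism.* Choose lifts $\hat x_l$ of $x:E_{0,l}\to E_{0,l}$, and put
$$e_l:=\gamma(\hat x_l)+xv_l-v_lx .$$
Since $x$ commutes with $\theta_0$, the second morphism in (10) equals $\partial(\theta'_0e\theta_0)$. By Lemma 3.5, the family $\theta'_0e\theta_0$ is congruent modulo $B$ to a morphism of chains. Hence so is $e$. Changing the $\hat x_l$ by elements of $B$, we achieve $e_{l+1}\xi_l=\xi_le_l$.

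The element $\hat x_{l+1}\hat\xi_l-\hat\xi_l\hat x_l$ lies in $B$, on which $\gamma$ is injective. By (7) and (11),
$$\gamma(\hat x_{l+1}\hat\xi_l-\hat\xi_l\hat x_l)=e_{l+1}\xi_l-\xi_le_l=0 .$$
So $(\hat x_l)_l$ is an endomorphism of the lifted chain. This contradicts Lemma 3.2. ∎

Together with §3.3, the two propositions prove the following.

**Theorem 4.3.** *For each field $k$ and each $n\ge2$, the category $\mathcal T'$ is $k$-linear and Hom-finite, and has split idempotents. The pair $(\mathcal T',\Sigma\alpha)$ admits a triangulation of order $n$, but none of order $n+1$.*

**Scholium 4.4.** *For $n\ge3$, the pair $(\mathcal T',\Sigma\alpha)$ admits a Verdier triangulation. It is not equivalent, as a category with shift, to a Heller triangulated category in the sense of* [Kü07a].

Indeed, in a Heller triangulated category with split idempotents, the $(n+1)$-triangles are exact and satisfy (T1) and (T2); see [Kü07a, §3]. The proof of Proposition 4.2 uses nothing else.

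**Corollary 4.5.** *No finite set of first-order axioms, in the language of additive categories with shift and distinguished triangles, characterises the Verdier triangulations that extend to a triangulation of order $\infty$.*

*Proof.* Assume that there is such a set, and form the conjunction of its elements. It fails in the category of Theorem 4.3 for each $n\ge3$. By Łoś's theorem, it fails in a nonprincipal ultraproduct of these categories.

By periodicity, an $m$-triangle is determined up to isomorphism by a fixed finite number of objects and morphisms. So being distinguished can be expressed by one additional predicate for each $m$, and each instance of the axioms in Definition 1.2 becomes a first-order sentence. Each instance holds in all but finitely many factors. Hence the triangulation of the ultraproduct extends to order $\infty$, a contradiction. ∎

## 5 Exact functors

An additive functor $J$ with an isomorphism $\tau:J\Sigma\to\Sigma J$ sends an $m$-triangle $(X,\iota)$ to $(JX,\tau\circ J\iota)$. It is *exact up to order $n$* if it preserves distinguished $m$-triangles for $m\le n$; cf. [Ba11, §5]. In this section, $\mathcal T'$ carries its untwisted shift $\Sigma$ and its standard triangulation.

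**Theorem 5.1.** *The algebraic triangulated category $\mathcal T'$ has an autoequivalence of the form $(1,\tau)$ that is exact up to order $n$, but not up to order $n+1$.*

*Proof. Construction.* Let $K$ be the fibre of the endomorphism $x^s$ of the identity functor of $\mathcal C$, with its transformation $\kappa:K\to1$. By Lemma 2.2, $x^s$ annihilates $\mathcal T$. So each $\kappa_X$ has a section in $\mathcal T$, and there are natural short exact sequences
$$0\to V\Sigma^{-1}X\to VKX\to VX\to0 .$$
The two components of $V$ are corepresentable. By Yoneda's lemma, these sequences therefore have a natural section $\varsigma:V\to VK$.

Given a section $r$ of $\kappa_X$ in $\mathcal T$, put
$$z(r):=Vr-\varsigma_X\in P(X,X).$$
As $r$ varies, $z(r)$ runs through a residue class modulo $B(X,X)$. Given $f:X\to Y$ and a section $r'$ of $\kappa_Y$, we have
$$f\,z(r)-z(r')f=(Kf)r-r'f\ \in\ B(X,Y).\tag{12}$$

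For $X\in\mathcal T'$, let $\zeta_X:=\partial z(r)$, where $r$ is a section of $\kappa_{\pi X}$. By (12) and (M1), $\zeta$ is a well-defined endomorphism of the identity functor of $\mathcal T'$, with $\zeta^2=0$. Put $\tau:=\Sigma(1+\zeta)$.

*Orders $\le n$.* Suppose given $X\in\mathcal S_m(\mathcal C')$ with $m\le n$. By Lemma 2.2, $\kappa_{\pi X}$ has a section $r$ in $\mathrm h\mathcal S_m$. By (12), the $z(r_u)$ form a morphism of diagrams. By Lemma 1.6 and (M1), $\zeta$ is nullhomotopic on $|X|$.

Consider the identity as a morphism of diagrams from $(|X|,\iota_X)$ to $(|X|,\tau\iota_X)$. Then $\Phi1-1=\zeta$. By Lemma 1.5, there is a morphism between these $m$-triangles that is the identity on the base. It is invertible on the base and on its flip. The five lemma, applied to
$$X_{0,i}\to X_{0,j}\to X_{i,j}\to X_{i,b}\to X_{j,b},$$
shows it to be invertible at $(i,j)$ for $0\le i<j\le m$. By periodicity, it is invertible everywhere. So $(|X|,\tau\iota_X)$ is distinguished.

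*Order $n+1$.* Let $(X,\iota)$ be the standard triangle $d|E|$, and assume $(X,\tau\iota)$ to be distinguished. By (T2), there is a morphism $f:(X,\iota)\to(X,\tau\iota)$ that is the identity on the base. For the operator $\Phi$ of $(X,\iota)$, this gives $\Phi(1-f)=\zeta$ on the base. By Lemma 1.4(ii), $\zeta$ therefore agrees on the base with a nullhomotopic endomorphism of $X$.

By Lemma 3.5, we can choose sections $r_l$ of $\kappa_{E_{0,l}}$ such that the $z(r_l)$ form a morphism of chains. By (12), the $r_l$ themselves form a morphism of chains. By (C2), it comes from a morphism $r:E_\bullet\to KE_\bullet$ in $\mathrm h\operatorname{Fun}([1,n+1],\mathcal C)$, and $\kappa r$ is invertible. Since $x^s\kappa=0$, we conclude that $x^s$ annihilates $E_\bullet$. This contradicts Lemma 2.4(i). ∎

Transporting the standard triangulation along $(1,\tau)$, we obtain the following.

**Scholium 5.2.** *For each $n\ge2$, there is a category with shift that carries two triangulations of order $\infty$, both algebraic, which agree in orders $\le n$ and differ in order $n+1$.*

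## 6 Work of Heller, Künzer and others

Heller [He68] parametrised the triangulations of order $2$ by isomorphisms between two shift functors on a homotopy category of acyclic complexes. Künzer [Kü07a] extended this point of view to the strips $I_m$. Lemmas 1.4 and 1.5 are explicit versions of their arguments. The principle behind §4 goes back to them as well: a triangulation sees the shift only modulo nullhomotopic morphisms.

Chen, Ivanov, Liu, Lu, Sosnilo and Zhang [C+26] perturb Heller's isomorphism to obtain triangulations of order $2$ that violate (TR4), for instance on stable categories of truncated polynomial algebras. See also [HL26] and [DM26]. In [C+26], the underlying category with shift still carries its standard triangulation. Theorem 4.3 concerns all orders, and excludes every triangulation of the next order.

Künzer [Kü07b] showed, in stable categories of $\mathbb Z/p^m$-modules, that a higher triangle with distinguished faces need not be distinguished. Building on his octahedra, Canonaco and Ornaghi [CO26] constructed exact functors without dg lifts; these fail to preserve distinguished octahedra. Theorem 5.1 produces such a failure at any prescribed order, and with an equivalence. Twisting a triangulation by an automorphism of the identity functor appears in [Ba].

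Triangulated categories without models were found by Muro, Schwede and Strickland [MSS07] and, over a field, by Rizzardo and Van den Bergh [RV20]. The categories of Theorem 4.3 have no model either, since a model yields a triangulation of order $\infty$.

Our lattice chains are matrix factorisations of $x^a$ with $b$ factors. These are related to Cohen–Macaulay modules over the curve $x^a+y^b=0$; cf. [LT21]. Lemma 2.2 is modelled on Wang's theorem that the conductor of a curve singularity annihilates its stable category [Wa94]; see also Esentepe [Es20]. The additional point needed here is Proposition 2.3, which provides an isomorphism that is natural and compatible with changes of $b$.
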